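\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Simultaneous popular differences by successive reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shao and Zhang on simultaneous popular differences for polynomial progressions of algebraic complexity at most $1$ in $\F_p$. The progressions are made popular one at a time, by reweighting the difference parameter. This avoids the transfer to linear forms in several variables and the true complexity theory of such forms. It also proves more: instead of a direct sum condition, we need only that each family of polynomials meets the union of the earlier ones in a linearly independent set.
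\end{abstract}

\maketitle

\section{Introduction}

Write $\Z_0[y]$ for the integer polynomials that vanish at $0$. A finite set $\CP=\{P_1,\dots,P_k\}$ of nonzero elements of $\Z_0[y]$ determines the progression
\[
x,\ x+P_1(y),\ \dots,\ x+P_k(y).
\]
Bergelson and Leibman \cite{BL96} showed that such progressions, with $y\neq0$, occur in all dense sets of integers. Our subject is how often they occur, for a given $y$, in a dense subset of $\F_p$. Spans and linear independence are always taken over $\Q$.

\subsection{Popular differences}

For $f:\F_p\to\C$ and $y\in\F_p$, put
\[
I_{\CP}(f;y)=\E_{x\in\F_p}\prod_{P\in\CP\cup\{0\}}f(x+P(y)).
\]
If $A\subset\F_p$ has density $\alpha$, one calls $y$ \emph{popular} for $\CP$ when $I_\CP(1_A;y)\geq\alpha^{|\CP|+1}-\eps$, where $\eps>0$ is a prescribed tolerance. Nonzero popular differences exist for three-term arithmetic progressions by Green \cite{G05}, and for four-term ones by Green and Tao \cite{GT10}. For polynomial progressions the relevant notion is the following one, due to Kuca \cite{K23}.

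\begin{defi}[Algebraic complexity]
The set $\CP$ has \emph{algebraic complexity at most $s$} if, in every identity
\[
\sum_{P\in\CP\cup\{0\}}Q_P(x+P(y))=0
\]
with real polynomials $Q_P$, all the $Q_P$ have degree at most $s$.
\end{defi}

Complexity $0$ amounts to linear independence of $\CP$. In that case popular differences come from Peluse's theorem \cite{P19}. Kuca \cite[Theorem 1.16]{K23} obtained them in complexity $1$.

\subsection{The existence of simultaneous popular differences}

Conlon, Dong and Hong \cite{CDH} showed that one nonzero $y$ can be popular for all subsets of a linearly independent set $\CP$ at once. Guo and Guo \cite{GG} have since found explicit bounds in that setting, using dependent random choice. The extension to complexity $1$ is due to Shao and Zhang \cite[Theorem 1.3]{SZ}.

\begin{thm}[Shao--Zhang]\label{SZ}
Suppose that the finite set $\CP\subset\Z_0[y]\setminus\{0\}$ has algebraic complexity at most $1$, and that $\CP_1,\dots,\CP_\ell\subset\CP$ satisfy
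\[
\Span(\CP_1\cup\dots\cup\CP_\ell)=\Span(\CP_1)\oplus\dots\oplus\Span(\CP_\ell).
\]
For each $\eps>0$ there is $c=c(\CP,\eps)>0$ with the following property. If $A\subset\F_p$ has density $\alpha>0$, then at least $cp$ elements $y\in\F_p$ satisfy
\[
I_\CR(1_A;y)\geq\alpha^{|\CR|+1}-\eps
\]
both for $\CR=\CP_1,\dots,\CP_\ell$ and for every $\CR\subset\CP$ of algebraic complexity $0$.
\end{thm}

We give a simpler proof, which yields the following stronger statement.

\begin{thm}\label{Main}
Suppose that the finite set $\CP\subset\Z_0[y]\setminus\{0\}$ has algebraic complexity at most $1$, and that $\CR_1,\dots,\CR_n\subset\CP$ are such that
\begin{equation}\label{eq:hyp}
\CR_i\cap(\CR_1\cup\dots\cup\CR_{i-1})\ \text{ is linearly independent (possibly empty) for each }i.
\end{equation}
For each $\eps>0$ there is $c=c(\CP,\eps)>0$ with the following property. If $A\subset\F_p$ has density $\alpha>0$, then at least $cp$ elements $y\in\F_p$ satisfy
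\begin{equation}\label{eq:popular}
I_{\CR_i}(1_A;y)\geq\alpha^{|\CR_i|+1}-\eps\qquad(1\leq i\leq n).
\end{equation}
\end{thm}

To recover Theorem \ref{SZ}, list $\CP_1,\dots,\CP_\ell$ first and all the linearly independent subsets of $\CP$ after them. The direct sum condition makes the $\CP_i$ pairwise disjoint, so \eqref{eq:hyp} holds.

Theorem \ref{Main} also covers, for example, the pair $\CR_1=\{y^2,2y^2\}$, $\CR_2=\{y,y^2,y+y^2\}$, which has a separate proof in \cite[Theorem 1.5(2)]{SZ}. We do not revisit the other special families or the counterexamples of that paper. One of the latter, \cite[Theorem 1.6]{SZ}, shows that the complexity assumption on $\CP$ cannot be dropped.

\subsection{Proof outline and organization of the paper}

Shao and Zhang use Kuca's counting formula to show that the counts $I_\CR$ have asymptotically the same joint distribution as their analogues for a system of linear forms in several variables. They treat that system with an arithmetic regularity lemma and Manners' theorem on true complexity \cite{M21}. The direct sum condition lets them give each $\CP_i$ its own variables, and the complexity $0$ families are handled by removing exceptional sets.

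We keep the single variable $y$ and never determine a joint distribution. Take the progressions
\[
(x,x+y,x+2y),\qquad(x,x+y^3,x+2y^3)
\]
as an example. Suppose that a weight $W(y)$, built from $I_{\{y,2y\}}(1_A;y)$ and a Bohr set condition, already selects popular differences for the first one. When $W$ is expanded inside the count of the second, it places only characters at the positions $x+y^3$ and $x+2y^3$. Characters do not change the $U^2$ norm, so at those positions we may still replace $1_A$ by a smoothed version. It follows that the second progression is popular on average with respect to $W$. Multiplying $W$ by the positive part of $I_{\{y^3,2y^3\}}(1_A;y)-\alpha^3+\eps$ gives a weight that selects popular differences for both, and we can continue.

Section \ref{sec:prelim} quotes two estimates for the unweighted count of a single progression, due to Kuca and to Peluse. Both are also consequences of the results quoted in \cite[Section 2]{SZ}, so we assume nothing that is not assumed there. The same section constructs the smoothed function. Section \ref{sec:weights} inserts weights into the two estimates, and Section \ref{sec:spd} carries out the reweighting.

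Several devices are borrowed. Polynomial approximation followed by grouping the factors with a common shift comes from \cite[Proposition 3.5]{SZ}, and characters are absorbed as in \cite[Proposition 2.3]{SZ}. The second moment computation in Section \ref{sec:weights} is that of \cite[Lemma 3.2]{CDH}. Restricting the difference to a Bohr set goes back to \cite{BHK05,G05}, and Lemma \ref{smooth} is a soft form of the regularity lemma of \cite{G05}. All of these steps are proved below. The new points are that the weight need only leave one position untouched, and the induction that this makes possible.

\section{Preliminaries}\label{sec:prelim}

We will prove Theorem \ref{Main} by contradiction, so from now on $p$ runs through an increasing sequence of primes. Subsets of $\F_p$, functions on $\F_p$ and frequencies may depend on $p$. Sets of polynomials, implied constants and anything called \emph{fixed} may not. The notation $o(1)$ refers to the limit along the sequence, and $t_+=\max(t,0)$.

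We write $e_p(x)=e^{2\pi ix/p}$, $\wh u(\xi)=\E_xu(x)e_p(-\xi x)$, $\|u\|_2^2=\E|u|^2$, and
\[
\|u\|_{U^2}^4=\sum_{\xi}|\wh u(\xi)|^4=\E_t\big|\E_xu(x)\overline{u(x+t)}\big|^2.
\]
Multiplying $u$ by a character $e_p(\xi\,\cdot)$ leaves $\|u\|_{U^2}$ unchanged.

\begin{thm}\label{input}
Let $\CR\subset\Z_0[y]\setminus\{0\}$ be finite. For $1$-bounded functions $u_P:\F_p\to\C$, put
\[
\Lambda=\E_{x,y}\prod_{P\in\CR\cup\{0\}}u_P(x+P(y)).
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Kuca \cite[Theorem 1.11]{K23})} Let $\CR$ have algebraic complexity at most $1$. For each $\theta>0$ there are $\delta,p_0>0$, depending only on $\CR$ and $\theta$, such that $|\Lambda|<\theta$ whenever $p>p_0$ and $\min_P\|u_P\|_{U^2}<\delta$.
\item \textup{(Peluse \cite[Theorem 2.1]{P19})} Let $\CR$ be linearly independent. Then $\Lambda=\prod_P\E u_P+o(1)$, uniformly in the functions $u_P$.
\end{enumerate}
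\end{thm}

Kuca phrases (a) as the equality of true and algebraic complexity for homogeneous progressions. As he notes, these include all progressions of complexity at most $1$.

For nonempty $\Gamma\subset\F_p$ put $\|t\|_\Gamma=\max_{\xi\in\Gamma}|e_p(\xi t)-1|$. This is even and subadditive in $t$. For every $\rho>0$ there is a set $C\subset\F_p$ with
\begin{equation}\label{eq:cell}
|C|\geq\lceil2\pi/\rho\rceil^{-|\Gamma|}p\qquad\text{and}\qquad\|s-s'\|_\Gamma\leq\rho\quad(s,s'\in C).
\end{equation}
Indeed, cut the unit circle into $\lceil2\pi/\rho\rceil$ equal arcs, classify each $s$ by the arcs containing $e_p(\xi s)$ for $\xi\in\Gamma$, and take the largest class. Averaging over such a set gives the smoothed function.

\begin{lmm}\label{smooth}
Fix $\eta>0$ and let $f:\F_p\to[0,1]$ have mean $\alpha$. Along a subsequence of the primes, there are a function $g:\F_p\to[0,1]$ and a nonempty set $\Gamma\subset\F_p$ of fixed size such that
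\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E fg\geq\alpha^2$;
\item $\|f-g\|_{U^2}=o(1)$;
\item $\|g(\cdot+t)-g\|_2\leq\eta+\|t\|_\Gamma$ for all $t\in\F_p$.
\end{enumerate}
\end{lmm}

\begin{proof}
Enumerate $\F_p$ as $\xi_1,\dots,\xi_p$ so that $a_j=|\wh f(\xi_j)|^2$ is nonincreasing, and put $a_j=0$ for $j>p$. Then $\sum_ja_j\leq1$ and $a_j\leq1/j$. Pass to a subsequence along which every $a_j$ has a limit $b_j$. As $\sum_jb_j\leq1$, we can fix $M\geq1$ with $\sum_{j>M}b_j<\eta^2/8$. Let $\Gamma=\{\xi_1,\dots,\xi_M\}$.

Fix a positive integer $N$ for the moment. Take $C$ as in \eqref{eq:cell} for the frequencies $\xi_1,\dots,\xi_N$ and $\rho=1/N$, and define $g(x)=\E_{s,s'\in C}f(x+s-s')$. Then $\wh g=m\wh f$, where $m(\xi)=|\E_{s\in C}e_p(\xi s)|^2$ satisfies
\[
0\leq m\leq m(0)=1,\qquad m(\xi_j)\geq1-\frac1N\quad(j\leq N),\qquad\sum_\xi m(\xi)=\frac p{|C|}=O_N(1).
\]
The first property gives $\E fg=\sum m|\wh f|^2\geq\alpha^2$. The second, together with $a_j\leq1/j$, gives $|\wh f-\wh g|^2\leq1/N$ everywhere, so $\|f-g\|_{U^2}^4\leq N^{-1}\sum_j a_j\leq1/N$. The third gives, for any $L>M$,
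\[
\sum_{\xi\notin\Gamma}|\wh g(\xi)|^2\leq\sum_{M<j\leq L}a_j+O_N(1/L).
\]
Choose $L=L(N,\eta,M)$ so that the last term is at most $\eta^2/8$. The right side is then at most $\eta^2/4$ for all large $p$, and for those $p$
\[
\|g(\cdot+t)-g\|_2^2=\sum_\xi|\wh g(\xi)|^2|e_p(\xi t)-1|^2\leq\|t\|_\Gamma^2+\eta^2.
\]
For $N=1,2,\dots$ keep one such prime, larger than those already kept, together with its function $g$.
\end{proof}

\section{From unweighted counts to weighted counts}\label{sec:weights}

In the rest of the paper, $\CP$ is nonempty and has algebraic complexity at most $1$, and $f=1_A$ for a set $A\subset\F_p$ of density $\alpha>0$.

\begin{defi}
Let $\CS\subset\CP$. A \emph{basic $\CS$-weight} is a function of $y$ of one of the forms
\[
I_{\CS'}(f;y)\quad(\CS'\subset\CS),\qquad\qquad e_p(\xi P(y))\quad(\xi\in\F_p,\ P\in\CP).
\]
An \emph{$\CS$-weight} is a function $\Phi(w_1(y),\dots,w_r(y))$, where $r$ is fixed, the $w_a$ are basic $\CS$-weights, and $\Phi$ is a fixed continuous function on the closed unit polydisc in $\C^r$.
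\end{defi}

Every $\CS$-weight is bounded uniformly in $p$. Note that the constant $\alpha=I_\emptyset(f;y)$ is a basic weight, and that the characters may involve all of $\CP$.

\begin{prop}\label{weighted}
Let $\CR,\CS\subset\CP$, let $W$ be an $\CS$-weight, and let
\[
Z(y)=\E_x\prod_{P\in\CR\cup\{0\}}u_P(x+P(y)),
\]
where the $u_P$ are $1$-bounded and $\|u_Q\|_{U^2}=o(1)$ for some fixed $Q\in\CR$. If $\CR$ is linearly independent, or if $Q\notin\CS$, then $\E_yW(y)Z(y)=o(1)$.
\end{prop}

\begin{proof}
First let $\CR$ be linearly independent. Write $\Delta_tu(x)=u(x)\overline{u(x+t)}$. Applying Theorem \ref{input}(b) for each $t$, and then the Cauchy--Schwarz inequality, we get
\[
\E|Z|^2=\E_t\E_{x,y}\prod_{P\in\CR\cup\{0\}}\Delta_tu_P(x+P(y))\leq\E_t|\E\Delta_tu_Q|+o(1)\leq\|u_Q\|_{U^2}^2+o(1)=o(1).
\]
Since $W$ is bounded, the claim follows.

Now let $Q\notin\CS$. By the Stone--Weierstrass theorem, $\Phi$ is a uniform limit of polynomials in the coordinates and their conjugates. The conjugate of a basic weight is basic, and $|Z|\leq1$. It therefore suffices to treat a product of basic weights,
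\[
W(y)=\prod_{P\in\CP}e_p(\xi_PP(y))\prod_{a=1}^qI_{\CS_a}(f;y),\qquad\CS_1,\dots,\CS_q\subset\CS.
\]
Put $\xi_0=-\sum_{P\in\CP}\xi_P$. For $P\in\CP\cup\{0\}$ and $\mathbf t\in\F_p^q$, define the $1$-bounded function
\[
F_{P,\mathbf t}(z)=e_p(\xi_Pz)\prod_{a:\,P\in\CS_a\cup\{0\}}f(z+t_a).
\]
Then $W(y)=\E_{\mathbf t}\prod_{P\in\CP\cup\{0\}}F_{P,\mathbf t}(x+P(y))$ for every $x$ and $y$. Setting $u_P=1$ for $P\in\CP\setminus\CR$, we obtain
\[
\E_yW(y)Z(y)=\E_{\mathbf t}\E_{x,y}\prod_{P\in\CP\cup\{0\}}(u_PF_{P,\mathbf t})(x+P(y)).
\]
Since $Q\notin\CS\cup\{0\}$, the function $F_{Q,\mathbf t}$ is a character. Hence $\|u_QF_{Q,\mathbf t}\|_{U^2}=\|u_Q\|_{U^2}=o(1)$. By Theorem \ref{input}(a) for $\CP$, the inner average is $o(1)$ uniformly in $\mathbf t$.
\end{proof}

\section{Simultaneous popular differences of polynomial progressions}\label{sec:spd}

\subsection{The initial weight}\label{sec:initial}

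Fix $\eps>0$ and put $\eta=\eps/(4|\CP|)$. Pass to the subsequence given by Lemma \ref{smooth}, with its $g$ and $\Gamma$. Since $|\Gamma|$ is fixed, the function
\[
W_0(y)=\Big(\eta-\max_{P\in\CP}\|P(y)\|_\Gamma\Big)_+
\]
is an $\emptyset$-weight. We claim that
\begin{equation}\label{eq:mass}
\liminf_{p\to\infty}\E W_0>0.
\end{equation}
Let $d$ be the largest degree of a polynomial in $\CP$, and let $H$ be the largest sum of the absolute values of the coefficients of one. Take $C$ as in \eqref{eq:cell} for $\Gamma$ and $\rho=\eta/(2H)$. Its density is at least a fixed $\gamma>0$. Apply Theorem \ref{input}(b) to $\{y,\dots,y^d\}$ with all functions equal to $1_C$. It shows that, for at least $(\gamma^{d+1}-o(1))p$ values of $y$, some $x$ has $x,x+y,\dots,x+y^d\in C$. For such $y$ we have $\|y^j\|_\Gamma\leq\rho$ for $1\leq j\leq d$. Thus $\|P(y)\|_\Gamma\leq\eta/2$ for all $P\in\CP$, and $W_0(y)\geq\eta/2$. This proves \eqref{eq:mass}.

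\subsection{Popularity on average}

\begin{prop}\label{average}
Let $\CR,\CS\subset\CP$ with $\CR\cap\CS$ linearly independent. If $W\geq0$ is an $\CS$-weight that vanishes wherever $W_0$ does, then
\[
\E_yW(y)I_\CR(f;y)\geq\Big(\alpha^{|\CR|+1}-\frac\eps2\Big)\E W-o(1).
\]
\end{prop}

\begin{proof}
Enumerate $\CR$ as $P_1,\dots,P_k$, beginning with the elements of $\CR\cap\CS$. For $0\leq j\leq k$ put
\[
J_j(y)=\E_xf(x)g(x)^{k-j}\prod_{i\leq j}f(x+P_i(y)).
\]
Then $J_k(y)=I_\CR(f;y)$. At the other end, Jensen's inequality and Lemma \ref{smooth}(a) give
\[
J_0(y)=\alpha\,\E_{x\in A}g(x)^k\geq\alpha\big(\E_{x\in A}g(x)\big)^k\geq\alpha^{k+1}.
\]
Passing from $J_{j-1}$ to $J_j$ replaces one factor $g(x)$ by $f(x+P_j(y))$. Therefore $J_j(y)-J_{j-1}(y)$ differs from
\[
Z_j(y)=\E_xf(x)g(x)^{k-j}\,(f-g)(x+P_j(y))\prod_{i<j}f(x+P_i(y))
\]
by at most $\E_x|g(x+P_j(y))-g(x)|$. When $W(y)\neq0$, this is at most $2\eta$ by Lemma \ref{smooth}(c).

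By the choice of enumeration, for each $j$ either $\{P_1,\dots,P_j\}$ is linearly independent or $P_j\notin\CS$. So Lemma \ref{smooth}(b) and Proposition \ref{weighted}, applied to this set with $Q=P_j$, give $\E WZ_j=o(1)$. Summing over $j$, we find
\[
\E WJ_k\geq(\alpha^{k+1}-2k\eta)\E W-o(1),
\]
and $2k\eta\leq\eps/2$.
\end{proof}

\subsection{Deduction of Theorem \ref{Main} from Proposition \ref{average}}

Deleting any $\CR_i$ that repeats an earlier entry preserves \eqref{eq:hyp}. After this, only finitely many lists are possible for a given $\CP$, so it suffices to find $c$ for one fixed list.

Suppose that no $c>0$ works. Then there is a sequence of pairs $(p,A)$ along which the proportion of $y$ satisfying \eqref{eq:popular} tends to $0$. This proportion is at least $1/p$, because $I_\CR(1_A;0)=\alpha$. Hence $p\to\infty$, and we may take the primes to be increasing.

Pass to the subsequence of Section \ref{sec:initial}, and for $1\leq i\leq n$ define
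\[
W_i(y)=W_{i-1}(y)\Big(I_{\CR_i}(f;y)-\alpha^{|\CR_i|+1}+\eps\Big)_+.
\]
By induction, $W_i$ is a nonnegative $(\CR_1\cup\dots\cup\CR_i)$-weight that vanishes wherever $W_0$ does. By \eqref{eq:hyp}, Proposition \ref{average} applies with $W=W_{i-1}$, $\CR=\CR_i$ and $\CS=\CR_1\cup\dots\cup\CR_{i-1}$. Since $t_+\geq t$, it gives
\[
\E W_i\geq\E_yW_{i-1}(y)\Big(I_{\CR_i}(f;y)-\alpha^{|\CR_i|+1}+\eps\Big)\geq\frac\eps2\,\E W_{i-1}-o(1).
\]
Together with \eqref{eq:mass}, this shows that $\liminf\E W_n>0$. But $W_n$ is bounded and is supported on the $y$ satisfying \eqref{eq:popular}, so $\E W_n=o(1)$. This contradiction proves Theorem \ref{Main}, and with it Theorem \ref{SZ}. \qed

\begin{thebibliography}{10}

\bibitem{BHK05}
V.~Bergelson, B.~Host and B.~Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I.~Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{BL96}
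V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{CDH}
D.~Conlon, D.~Dong and G.-D.~Hong, \emph{Simultaneous popular polynomial differences over finite fields}, arXiv:2607.10051.

\bibitem{G05}
B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{GT10}
B.~Green and T.~Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An Irregular Mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334.

\bibitem{GG}
A.~Guo and H.~Guo, \emph{Quantitative bounds for simultaneous popular polynomial differences over prime fields}, arXiv:2612.28280.

\bibitem{K23}
B.~Kuca, \emph{On several notions of complexity of polynomial progressions}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 1269--1323.

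\bibitem{M21}
F.~Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.

\bibitem{P19}
S.~Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. \textbf{168} (2019), 749--774.

\bibitem{SZ}
X.~Shao and W.~Zhang, \emph{Simultaneous popular differences for polynomial and linear progressions in finite fields}, arXiv:2610.28226.

\end{thebibliography}

\end{document}
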